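\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\acts}{\curvearrowright}

\title{One-ended halfspaces and inaccessible edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mihalik and Shepherd showed that a splitting of a one-ended group over finitely generated accessible subgroups can be upgraded to a splitting with one-ended halfspaces. We determine how much accessibility is needed. Our first theorem allows an edge group to be inaccessible if both adjacent vertex groups are accessible, and shows that one of the two is enough when the ambient group is finitely presented. Our second theorem is a converse to theirs: every finitely generated inaccessible group is the edge group of a splitting that has no upgrade. Our third theorem gives an explicit finitely presented one-ended group that splits over a finitely generated subgroup, but has no splitting at all with one-ended halfspaces.
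\end{abstract}

\section{Introduction}

In 1985, M. Dunwoody \cite{Dun85} proved that finitely presented groups are \emph{accessible}: they decompose as finite graphs of groups in which the edge groups are finite and the vertex groups have at most one end. He later found a finitely generated group that is not accessible \cite{Dun93}. Accessibility appears as a hypothesis in the work of M. Mihalik and S. Shepherd \cite{MS} on the \emph{halfspaces} of a splitting $G\acts T$. These are the pieces into which an edge of $T$ divides the Cayley graph of $G$ (see Section \ref{sec:prelim}). They can have many ends even when $G$ has only one, and the aim is to repair this by changing the splitting.

\begin{definition}
Let $G\acts T$ be a non-trivial splitting of a finitely generated group. A \emph{one-ended upgrade} of it is a minimal splitting $G\acts T'$, with finitely generated edge stabilizers and one-ended halfspaces, such that each vertex (resp.\ edge) stabilizer of $T'$ lies in a vertex (resp.\ edge) stabilizer of $T$.
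\end{definition}

An upgrade is automatically non-trivial and has finitely generated vertex stabilizers. The main theorem of Mihalik and Shepherd \cite[Theorem 1.1]{MS} says that an upgrade exists if $G$ is one-ended and the edge stabilizers of $T$ are finitely generated and accessible; moreover each new edge stabilizer is a vertex group in a finite splitting of an old one over finite subgroups. This is the strongest earlier result that we know of (see also \cite[Theorem 1.4.24]{Mih}). It does not cover all amalgams of finitely presented groups over finitely generated subgroups, since such subgroups can be inaccessible. Our first theorem contains their result and also covers these amalgams.

\begin{theorem}\label{thm:upgrade}
Let $G$ be a one-ended finitely generated group, and let $G\acts T$ be a non-trivial splitting with finitely generated edge stabilizers. Then $G\acts T$ has a one-ended upgrade $G\acts T'$ in each of the following cases.
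\begin{enumerate}[label=(\alph*)]
\item For every edge $e=[u,v]$, either $G_e$ is accessible or both $G_u$ and $G_v$ are accessible.
\item $G$ is finitely presented, and for every edge $e=[u,v]$ at least one of $G_u,G_e,G_v$ is accessible.
\end{enumerate}
In case (a) we can also arrange that each vertex (resp.\ edge) stabilizer of $T'$ is a vertex group in a finite splitting over finite subgroups of some vertex (resp.\ edge) stabilizer of $T$.
\end{theorem}

One would like to remove accessibility altogether. Our second theorem shows that this is impossible, and that no weaker condition on the isomorphism type of the edge group will do.

\begin{theorem}\label{thm:converse}
The following are equivalent for a finitely generated group $C$.
\begin{enumerate}
\item $C$ is accessible.
\item Every non-trivial splitting of a one-ended finitely generated group with edge stabilizers isomorphic to $C$ has a one-ended upgrade.
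\end{enumerate}
If $C$ is inaccessible, then (2) fails for an amalgam $A*_CB$ in which $B$ is one-ended.
\end{theorem}

By Theorem \ref{thm:upgrade}(b), these amalgams are not finitely presented. So one might still hope to drop accessibility for finitely presented groups, perhaps after giving up all control of the new stabilizers. Our third theorem rules this out.

\begin{theorem}\label{thm:example}
There is a finitely presented one-ended group $G$ that splits non-trivially over a finitely generated subgroup and has the following property. In every non-trivial minimal splitting of $G$ with finitely generated edge stabilizers, every edge has an associated halfspace with infinitely many ends.
\end{theorem}

The group is obtained from $\mathrm{SL}_2(\F_{27})$ by adding one generator and three relations.

Together the three theorems settle which patterns of accessibility among $G_u,G_e,G_v$ guarantee an upgrade. Theorem \ref{thm:upgrade}(a) omits only the patterns where $G_e$ and one or both of $G_u,G_v$ are inaccessible, and these fail by Theorems \ref{thm:converse} and \ref{thm:example} respectively. Theorem \ref{thm:upgrade}(b) omits only the pattern where all three are inaccessible, and this fails by Theorem \ref{thm:example}.

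If a one-ended finitely presented group $G$ has a non-trivial minimal splitting with one-ended halfspaces, and some edge stabilizer has more than one end, then $H^2(G,\Z G)\neq0$ \cite[Corollary 1.5]{MS}. Hence Theorem \ref{thm:upgrade}(b) has the following consequence, which applies for instance to groups that are simply connected at infinity.

\begin{corollary}
Let $G$ be one-ended and finitely presented with $H^2(G,\Z G)=0$. If $G=A*_CB$ non-trivially, with $B$ finitely presented and $C$ finitely generated, then $G$ splits non-trivially over a one-ended finitely generated subgroup of $C$.
\end{corollary}

Several of our tools come from earlier work. The compressions used for Theorem \ref{thm:upgrade} are a version of the chopping procedure of \cite[Section 4]{MS}, carried out in a vertex space so that the effect on vertex groups is visible. As there, we rely on Kr\"on's method for nesting cuts \cite{Kro}. Similar moves were used for groups with more than one end by Diao--Feighn \cite{DF} and Touikan \cite[Theorem 3.1]{Tou}. Tracks, and the bound on their number, are due to Dunwoody \cite{Dun85}. For Theorem \ref{thm:converse} we sharpen Dunwoody's theorem that an inaccessible group has an infinite locally finite subgroup \cite[Theorem 3.5]{Dun98}, using a folding argument in the style of Scott's lemma \cite{Sco,Gui}. Our examples are finitely generated by the mechanism of \cite{Dun93}. A group that is a factor of itself in an amalgam over $\Z$ was built by Dunwoody--Jones \cite{DJ}, and passing to an ascending HNN extension to gain a finite presentation is a familiar device, see \cite{Gri}.

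\S\ref{sec:prelim} and \S\ref{sec:tracks} collect what we need about halfspaces, cuts and tracks.

\S\ref{sec:compress} introduces compressions and proves Theorem \ref{thm:upgrade}.

\S\ref{sec:inacc} finds a certain configuration of subgroups in every inaccessible group, and \S\ref{sec:converse} uses it to prove Theorem \ref{thm:converse}.

\S\ref{sec:example} proves Theorem \ref{thm:example}. It depends only on \S\ref{sec:prelim}.

\section{Splittings, halfspaces and cuts}\label{sec:prelim}

We use the terminology of \cite{MS}. A \emph{splitting} is an action on a tree without inversions. It is \emph{non-trivial} if there is no fixed point, \emph{minimal} if there is no proper invariant subtree, and \emph{finite} if it is cocompact. Minimal splittings of finitely generated groups are finite. In a finite splitting of a finitely generated group, finite generation passes from the edge stabilizers to the vertex stabilizers \cite[Lemma 8.32]{Coh}. A splitting over finite subgroups can be refined using any splitting of a vertex stabilizer, because finite groups fix points in trees.

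\begin{theorem}[{Dicks \cite{Dic}, see \cite[Theorem 4.3]{MS}}]\label{thm:dicks}
If $H_0$ is finitely generated and accessible, there is no infinite sequence $H_0,H_1,\dots$ in which each $H_{i+1}$ is a vertex stabilizer of a non-trivial finite splitting of $H_i$ over finite subgroups.
\end{theorem}

Let $G\acts T$ be a non-trivial minimal splitting, with $G$ and the edge stabilizers finitely generated. The midpoint of an edge $e$ divides $T$ into two halfspaces. Their preimages under an orbit map $G\to VT$ induce connected subgraphs of a suitable Cayley graph, and these are the \emph{halfspaces of $G\acts T$ associated to $e$}.

Alternatively, take a \emph{tree of spaces} $p:X\to T$. Here $X$ is a connected locally finite graph with a proper cocompact $G$-action, and $p$ is an equivariant simplicial surjection onto the barycentric subdivision of $T$, with connected vertex preimages. The preimage $W_e$ of the midpoint of $e$ is a \emph{wall}. The preimages of the halfspaces of $T$ are quasi-isometric to the halfspaces above, whose quasi-isometry types are independent of all choices \cite[Section 2]{MS}.

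\begin{definition}
A \emph{cut} in a locally finite graph is a set $U$ of vertices such that the set $\delta U$ of edges joining $U$ to its complement $U^*$ is finite. It is \emph{tight} if $U$ and $U^*$ are non-empty and connected. The \emph{corners} of cuts $U,V$ are the four sets $U^{(*)}\cap V^{(*)}$. The corner $U\cap V$ is \emph{opposite} to $U^*\cap V^*$, and $U\cap V^*$ to $U^*\cap V$. The cuts are \emph{nested} if some corner is empty, and otherwise they \emph{cross}.
\end{definition}

In a connected graph, a given edge lies in $\delta U$ for only finitely many tight cuts with a given value of $|\delta U|$ \cite[Proposition 4.1]{TW}. If a group acts properly on a connected locally finite graph, then finitely many orbits of pairwise nested cuts have a \emph{dual tree} (\cite{Dun79}, \cite[Section 3]{MS}). The vertices of the graph map equivariantly to this tree, and the cuts and their complements are the preimages of its halfspaces. The edge stabilizers are finite, but there may be inversions.

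We will detect ends of halfspaces with the next lemma.

\begin{lemma}\label{lem:cut}
Let $C\leq G$, and let $\h\subseteq G$ satisfy $C\h=\h$. Let $C\acts S$ be a splitting over finite subgroups, and let $\rho:\h\to VS$ be $C$-equivariant. Suppose that for each $s\in G$ the set
$$\{g\in\h\mid gs\in\h,\ \rho(gs)\neq\rho(g)\}$$
is a finite union of cosets $Cg_i$. Then the $\rho$-preimage of each halfspace of $S$ is a cut in the subgraph that $\h$ induces in any locally finite Cayley graph of $G$.
\end{lemma}
\begin{proof}
An edge $\alpha$ of $S$ separates $\rho(cg_i)$ from $\rho(cg_is)$ only if $c^{-1}\alpha$ lies in the finite segment $[\rho(g_i),\rho(g_is)]$. This holds for only finitely many $c\in C$.
\end{proof}

\section{Tracks}\label{sec:tracks}

We give a combinatorial account of the facts we need from \cite{Dun85}. Fix a word metric on a finitely generated group $G$. Let $Y_j$ be the simplicial 2-complex with vertex set $G$ whose edges and triangles are the pairs and triples of diameter at most $j$. The 1-skeleton of $Y_1$ is the Cayley graph. The inclusions $Y_j\subseteq Y_{j+1}$ are $\pi_1$-surjective, and every loop dies in some $Y_j$. If $G$ is finitely presented then $Y_j$ is simply connected for large $j$.

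\begin{definition}
Let $G$ act on a tree $S$ with base vertex $o$. For an edge $\epsilon=\{g,g'\}$ of $Y_j$, put $I_\epsilon=[go,g'o]$. For an edge $c$ of $S$, let $\delta c$ be the set of $\epsilon$ such that $I_\epsilon$ contains $c$. Each triangle has zero or two sides in $\delta c$. A \emph{track of $c$} is a class of the equivalence relation on $\delta c$ generated by lying in a common triangle.
\end{definition}

Note that if $\sigma$ is a track of $c$ and $\sigma\subseteq\delta c'$, then $\sigma$ is also a track of $c'$.

\begin{lemma}\label{lem:kneser}
There is a number $N$, depending only on $G\acts Y_j$, such that any such tree $S$ has at most $N$ orbits of tracks. If $S$ is a non-trivial minimal splitting in which each edge has exactly one track, then $S$ has at most $2N$ orbits of vertices of valence at least three.
\end{lemma}
\begin{proof}
Given a track $\sigma$, orient some $\epsilon\in\sigma$, and let $c$ be the last edge of $I_\epsilon$ having $\sigma$ as a track. If $c$ is the last edge of $I_\epsilon$, then $\sigma$ is determined by the oriented edge $\epsilon$. Otherwise the next edge $c'$ has $\epsilon\in\delta c'$ and $\sigma\not\subseteq\delta c'$. So some triangle has two sides in $\sigma$, exactly one of which is in $\delta c'$. The common vertex of $c$ and $c'$ is then the center of the corresponding tripod in $S$, so $\sigma$ is determined by this triangle and one of its vertices. Take $N$ to be the number of orbits of oriented edges and of triangles with a chosen vertex.

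In a minimal splitting, every halfspace meets $Go$. Two edges with $\delta c=\delta c'$ partition $Go$ in the same way, so all vertices between them have valence two. Hence at most two vertices of higher valence are incident to edges with a given value of $\delta c$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:resolve}
Let $G\acts S$ be a splitting with a base vertex.
\begin{enumerate}
\item If $S$ is minimal with finitely generated edge stabilizers, then for large $j$ each edge has exactly one track.
\item If $Y_j$ is simply connected, there is a based splitting $G\acts R$ with finitely generated edge stabilizers, and an equivariant map $R\to S$ sending edges to edges, such that $\tilde c\mapsto\delta\tilde c$ is a bijection from the edges over $c$ to the tracks of $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two edges of $\delta c$ whose union has diameter at most $j$ lie in the same track. In particular every track contains an edge of $Y_1$. The edges of $Y_1$ in $\delta c$ form a finite, non-zero number of $G_c$-orbits. Since $G_c$ is finitely generated, they lie in one track for large $j$. There are finitely many orbits of $c$ to consider.

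(2) Subdivide each edge $\epsilon$ to be a copy of $I_\epsilon$, collapsing it if $I_\epsilon$ is a point. Then fold the boundary of each triangle onto its tripod. The resulting graph $R$ has one edge for each pair $(c,\sigma)$ with $\sigma$ a track of $c$. Collapses and folds are $\pi_1$-surjective, and the boundaries of triangles die, so $R$ is a tree. The stabilizer of $(c,\sigma)$ acts properly and cocompactly on $\sigma$, viewed as a connected locally finite graph, so it is finitely generated.
\end{proof}

\section{Compressing a splitting}\label{sec:compress}

In this section $G$ is one-ended and finitely generated, and $G\acts T$ is a non-trivial minimal splitting with finitely generated edge stabilizers. For Theorem \ref{thm:upgrade} there is no loss in assuming minimality.

\begin{definition}
Let $e$ be an edge at a vertex $v$. A \emph{compression at $(v,e)$} is a finite splitting $G_v\acts S$ over finite subgroups, together with a $G_v$-equivariant family of non-empty subtrees $S_f\subseteq S$ indexed by the edges $f$ at $v$, such that:
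\begin{enumerate}
\item each edge of $S$ lies in $S_f$ for exactly one $f$, and this $f$ is in $G_ve$;
\item $G_e$ has no fixed point in $S$.
\end{enumerate}
\end{definition}

This depends only on the action of $G_v$ on the edges at $v$. If $f\notin G_ve$ then $S_f$ is a vertex. If $f\in G_ve$ then $G_f\acts S_f$ is a non-trivial finite splitting.

A compression gives two new splittings. Form a bipartite graph $\hat S$ from $VS$ by adding, for each $f\in G_ve$, a \emph{cone vertex} $c_f$ joined to all vertices of $S_f$. By (1), $\hat S$ is a tree. Let $\hat T$ be obtained by equivariantly blowing up $v$ to $\hat S$, attaching $f$ at $c_f$ if $f\in G_ve$ and at $S_f$ otherwise.

As there are no inversions, $e$ has just one cone vertex as an endpoint. This vertex has stabilizer $G_e$ and meets no other edge of $Ge$. So collapsing $Ge$ absorbs each cone vertex into a neighbor without changing the neighbor's stabilizer. Do this and pass to the minimal subtree. We say that the result $T'$ is obtained by \emph{compressing} $T$.

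There is an equivariant map $T'\to T$ sending $VS$ to $v$ and the edges that came from the cone at $c_f$ to $f$. The stabilizer of a vertex over $v$ (resp.\ an edge over $e$) is a vertex stabilizer of $G_v\acts S$ (resp.\ $G_e\acts S_e$), so it is finitely generated. Vertices outside $Gv$ and edges outside $Ge$ have at most one preimage.

Theorem \ref{thm:upgrade} rests on the next two propositions. A \emph{coloring} of a splitting is an invariant partition of its vertices into black and white, with no two white vertices adjacent.

\begin{proposition}\label{prop:compress}
If some halfspace of $G\acts T$ has more than one end, then $T$ admits a compression.
\end{proposition}

\begin{proposition}\label{prop:white}
Suppose that $G$ is finitely presented and $T$ is colored. Then there is a colored minimal splitting $G\acts T'$ with finitely generated edge stabilizers such that:
\begin{enumerate}
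\item vertex (resp.\ edge) stabilizers of $T'$ lie in vertex (resp.\ edge) stabilizers of $T$;
\item the black vertices of $T'$ and of $T$ form isomorphic $G$-sets;
\item $T'$ has no compression at a white vertex.
\end{enumerate}
\end{proposition}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:upgrade}]
(a) Compress repeatedly. If the process stops then Proposition \ref{prop:compress} shows that we have an upgrade, and its stabilizers have the stated form.

Suppose that it does not stop. Regard each compressed edge orbit as a child of its most recently compressed image. This defines an infinite forest. It is locally finite with finitely many roots, because the splittings are finite and an uncompressed orbit has at most one orbit above it. By K\"onig's lemma there is an infinite branch. So there are edges $e_0,e_1,\dots$ of the successive trees, each mapping to the previous one, infinitely many of which lie in the orbit being compressed. By Theorem \ref{thm:dicks}, $G_{e_0}$ is inaccessible. Infinitely many of these compressions take place over the same endpoint of $e_0$, so the stabilizer of that endpoint is inaccessible too. This contradicts the hypothesis.

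(b) Subdivide the edges that have accessible stabilizers, and color a vertex black if its stabilizer is accessible. By hypothesis this is a coloring. Apply Proposition \ref{prop:white}. If the result has a compression then it is at a black vertex; compress, pull back the coloring, and repeat. The $G$-set of black vertices changes only in these compressions. If there were infinitely many of them, K\"onig's lemma applied to black vertex orbits would contradict Theorem \ref{thm:dicks} for one of the original black stabilizers. So we reach a splitting with no compression, which is an upgrade by Proposition \ref{prop:compress}.
\end{proof}

\subsection{Finding a compression}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
Let $p:X\to T$ be a tree of spaces. Let $X_v$ be the preimage of the union of the half-edges at $v$. This is a connected graph on which $G_v$ acts properly, and it contains the walls $W_f$ for $f$ at $v$. The walls are disjoint and connected, and they are infinite since $G$ is one-ended. Say that a cut $U$ \emph{splits} a wall if both $U$ and $U^*$ meet it in infinite sets. Call a cut of $X_v$ \emph{admissible} if it splits one wall of $X_v$, and contains or misses each of the others.

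We first find an admissible cut. Let $U$ be a cut of a halfspace, with $U$ and $U^*$ infinite. It splits the bounding wall $W$, for if $U\cap W$ were finite, say, then $U-W$ would be a cut of $X$ with both sides infinite. Only finitely many walls contain an edge of $\delta U$. Among the walls that $U$ splits, choose one farthest from $W$ in $T$, and let $v$ be the adjacent vertex on the side leading deeper into the halfspace. The restriction of $U$ to $X_v$ splits just one wall, so it is admissible after a finite modification.

Let $\cM$ be the set of admissible cuts of $X_v$ that minimize $|\delta U|$. It is invariant under $G_v$ and complementation. Each $U\in\cM$ has finitely many components. One of them meets the split wall in an infinite set and is therefore admissible, so it equals $U$ by minimality. Thus the members of $\cM$ are tight.

Any $U,U'\in\cM$ have a pair of opposite corners $V,V'$ that are admissible. Indeed, if they split the same wall, then some pair of opposite corners meet that wall in infinite sets. If they split different walls, we may pass to complements so that each misses the wall split by the other, and take $U-U'$ and $U'-U$. Since $|\delta V|+|\delta V'|\leq|\delta U|+|\delta U'|$, we have $V,V'\in\cM$.

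We now follow Kr\"on \cite{Kro}. Let $m(U)$ be the number of members of $\cM$ that cross $U$. This is finite, because a tight cut crossing $U$ has a boundary edge in any given finite connected subgraph containing $\delta U$. Suppose that $U$ and $U'$ cross. A cut nested with both is nested with $V$ and $V'$. A cut nested with one of them is nested with at least one of $V,V'$. Finally $U$ crosses $U'$ but neither $V$ nor $V'$. So
$$m(V)+m(V')<m(U)+m(U').$$
It follows that if $U\in\cM$ minimizes $m$, then its $G_v$-translates are pairwise nested.

Let $W_e$ be the wall split by this $U$. Let $S$ be the tree dual to $G_vU$, subdivided if there are inversions, with its map $\lambda:VX_v\to VS$. Let $S_f$ be the convex hull of $\lambda(W_f)$. Admissibility gives condition (1). If $G_e$ fixed a vertex $z$ of $S$, then for each $w\in W_e$ only finitely many of the segments $[z,g\lambda(w)]$, $g\in G_e$, would contain a given edge. Since $G_e$ is cocompact on $W_e$, the cut $U$ could not split $W_e$. This proves (2).
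\end{proof}

\subsection{Compressing from one side}

\begin{proof}[Proof of Proposition \ref{prop:white}]
The idea is to keep the cone vertices instead of collapsing them, and to bound their number by Lemma \ref{lem:kneser}. Fix a base vertex of $T$, and fix $j$ such that $Y_j$ is simply connected and each edge of $T$ has exactly one track. We build based minimal splittings $Q_0=T,Q_1,\dots$ with finitely generated edge stabilizers. Their vertices are black, white or gray, no two white vertices are adjacent, conditions (1) and (2) hold, and moreover:
\begin{enumerate}[label=(\roman*)]
\item each edge has exactly one track;
\item $Q_n$ has $n$ orbits of gray vertices, all of valence at least three;
\item each gray vertex $c$ has an equivariantly chosen \emph{parent edge}, with stabilizer $G_c$, joining it to a black vertex or to a gray vertex created earlier.
\end{enumerate}

Suppose that $Q_n$ has a compression at $(v,e)$ with $v$ white. Form the blow-up $\hat Q_n$, lift the base vertex, and let $R\to\hat Q_n$ be given by Lemma \ref{lem:resolve}(2). By (i), each edge of $Q_n$ has exactly one preimage in $R$. So $R\to Q_n$ has connected point preimages, and each vertex outside $Gv$ has a single preimage. Replace $R$ by its minimal subtree and project the base vertex to it. This retains every edge of $Q_n$, and does not change $\delta c$ for the remaining edges $c$.

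Let $\tilde c$ be the endpoint of $e$ in $R$ lying over the cone vertex $c_e$. Its stabilizer is $G_e$. By minimality it has another incident edge, which lies over an edge of $\hat S$. The group $G_e$ fixes no edge of $\hat S$, so $\tilde c$ has valence at least three. Color its orbit gray, with $e$ as the parent edge of $\tilde c$. The other endpoint of $e$ is not white, so (iii) holds. Color the other vertices over $Gv$ white, and collapse all edges with two white endpoints. These edges lie over $Gv$, so (1) is preserved. The result is $Q_{n+1}$.

By (i), (ii) and Lemma \ref{lem:kneser}, we reach some $Q_n$ with no compression at a white vertex. Collapse all parent edges. By (iii), this absorbs the gray vertices into black ones without changing the black stabilizers. It does not affect the white vertices or their incident edges, so it gives the required $T'$.
\end{proof}

\section{Subgroups of inaccessible groups}\label{sec:inacc}

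This section is devoted to the following result.

\begin{theorem}\label{thm:chain}
Let $C$ be finitely generated and inaccessible. Then there are finite subgroups $K_0\lneq K_1\lneq\cdots$, infinite subgroups $E_n\geq K_{n+1}$, and splittings $C\acts R_n$ over finite subgroups, such that for each $n$:
\begin{enumerate}
\item every $E_m$ fixes a (necessarily unique) vertex of $R_n$;
\item this vertex is the same for all large $m$;
\item the vertices of $R_n$ fixed by $E_n$ and $E_{n+1}$ are different.
\end{enumerate}
\end{theorem}

Fix a Cayley graph of $C$. By Dicks--Dunwoody \cite[Theorem II.2.20]{DD}, there are nested $C$-invariant families $\cE_1\subseteq\cE_2\subseteq\cdots$ of tight cuts whose union generates the Boolean ring of all cuts. The cuts $U\in\cE_n$ have $|\delta U|\leq n$, so they form finitely many orbits. Let $S_n$ be the dual tree of $\cE_n$. We allow inversions, and remove them from the trees $R_n$ at the end by subdividing.

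There are collapse maps $S_{n+1}\to S_n$, so $ES_n\subseteq ES_{n+1}$. Put
$$\cE=\bigcup_n ES_n,\qquad \Omega=\varprojlim VS_n,$$
and let $o\in\Omega$ be the image of $1\in C$. For $x,y\in\Omega$, the \emph{interval} $[x,y]$ is the linearly ordered set of edges in $\cE$ that separate them. Each division of $[x,y]$ into an initial and a terminal segment determines a point of $\Omega$, and we say that these points lie on the interval. In particular each edge has two endpoints in $\Omega$. The \emph{basic intervals} are the finitely many intervals $[o,so]$ with $s$ a generator. Every edge has a translate in a basic interval.

The edge stabilizers of each $S_n$ have bounded order. So an infinite subgroup of $C$ fixes at most one point of $\Omega$, and an infinite locally finite subgroup fixes exactly one.

\subsection{Stabilizers of subintervals}

Fix $k\geq1$. Consider connected graphs $\Delta$ with a cocompact $C$-action without inversions, in which every edge stabilizer has order exactly $k$. Call a vertex \emph{large} if its stabilizer has order greater than $k$, and put
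$$\kappa(\Delta)=2b_1(\Delta/C)+\#\{\text{orbits of large vertices}\}.$$

\begin{lemma}\label{lem:fold}
Let $f:\Delta\to\Delta'$ be a $\pi_1$-surjective equivariant map between such graphs, sending vertices to vertices and edges to possibly trivial edge paths. Then $\kappa(\Delta')\leq\kappa(\Delta)$, with equality only if $f$ is $\pi_1$-injective.
\end{lemma}
\begin{proof}
First consider collapsing the orbit of an edge. If its endpoints are in the same orbit, then $b_1$ drops by one and at most one large orbit is created. If they are large and in different orbits, then a large orbit is lost. In both cases $\kappa$ drops. In the remaining case we collapse disjoint stars to their centers, which is a homotopy equivalence preserving $\kappa$.

Subdivide $\Delta$ so that $f$ sends edges to edges or vertices. Suppose that distinct oriented edges $e_1,e_2$ have the same initial vertex and map to the same edge. Their stabilizers both equal that of the image, and consequently they lie in different orbits. Folding them amounts to sliding $e_2$ equivariantly along $e_1$ and then collapsing the orbit of $e_2$. The slide is a homotopy equivalence preserving $\kappa$.

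After finitely many collapses and folds, $f$ becomes an immersion. Being $\pi_1$-surjective, it is then an embedding, and $\Delta'$ is obtained from its image by attaching trees at single vertices. The stabilizer of a vertex outside the image fixes the edge pointing to the image. So these trees do not affect $\kappa$.
\end{proof}

\begin{lemma}\label{lem:thick}
For every $k$, each basic interval is a concatenation of finitely many convex subsets, each of which is finite or is fixed edge by edge by a subgroup of order at least $k$.
\end{lemma}
\begin{proof}
Consider the tracks in $Y_j$ of all edges in $\cE$, and now write $I_\epsilon$ for the interval $[go,g'o]\subseteq\cE$. The tracks are finite. They form finitely many orbits, since the bound in Lemma \ref{lem:kneser} is the same for all $S_n$. So each edge of $Y_j$ lies in finitely many tracks.

The \emph{band} of a track $\sigma$ is the convex set $\bigcap_{\epsilon\in\sigma}I_\epsilon$, which consists of the edges having $\sigma$ as a track. Each $I_\epsilon$ is a finite concatenation of bands. Let $C_\sigma$ be the group preserving $\sigma$ and the orientation of its band. It is finite, so it fixes the band edge by edge. Let $k_j$ be the least order of $C_\sigma$ among tracks of $Y_j$ with infinite band, or $\infty$ if there are none. It suffices to show that $k_j\to\infty$.

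Every track $\sigma'$ of $Y_{j+1}$ contains a track $\sigma$ of $Y_j$. Whenever $\sigma\subseteq\sigma'$, the band of $\sigma'$ lies in that of $\sigma$, and $C_\sigma\leq C_{\sigma'}$. So $k_j$ is non-decreasing. Suppose that $k_j=k<\infty$ for all large $j$, and consider only such $j$. Call $\sigma$ \emph{thin} if its band is infinite and $|C_\sigma|=k$. If $\sigma\subseteq\sigma'$ and $\sigma'$ is thin, then $\sigma$ is thin.

As in Lemma \ref{lem:resolve}, subdivide each edge $\epsilon$ of $Y_j$ into one segment for each band in $I_\epsilon$, and fold the boundaries of triangles to tripods. This gives a graph with one edge for each track. Collapse the edges that are not thin to obtain $\Delta_j$. There is a $\pi_1$-surjective map $Y_j\to\Delta_j$. The band of $\sigma$ is the concatenation of the bands of the tracks $\sigma'\supseteq\sigma$. So, by the previous paragraph, the inclusion $Y_j\subseteq Y_{j+1}$ induces a $\pi_1$-surjective map $\Delta_j\to\Delta_{j+1}$.

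After barycentric subdivision, Lemma \ref{lem:fold} applies to these maps, so they are eventually $\pi_1$-injective. But every loop of $Y_j$ dies in a later $Y_{j'}$. Hence $\Delta_j$ is a tree for large $j$. The Cayley graph edges in a thin track $\sigma$ of such a $Y_j$ then form a non-empty set $\delta U$, for some cut $U$. This set is contained in $\delta V$ for each of the infinitely many tight cuts $V$ in the band of $\sigma$. Tightness forces each $V$ to be $U$ or $U^*$, a contradiction.
\end{proof}

A strictly monotone sequence of edges $c_1,c_2,\dots$ in a basic interval has a \emph{limit} $x\in\Omega$: in each $S_n$, almost all $c_i$ collapse to the same vertex. By Lemma \ref{lem:thick}, the \emph{tail group}
$$L=\{g\in C\mid gc_i=c_i\text{ for all large }i\}$$
is infinite. It is locally finite and fixes $x$.

\subsection{Proof of Theorem \ref{thm:chain}}

\emph{Case 1: there are infinitely many limits.} Choose a strictly monotone sequence of limits $y_0,y_1,\dots$ on one basic interval, and choose edges $c_i\in[y_i,y_{i+1}]$. Take a chain of finite subgroups $K_0\lneq K_1\lneq\cdots$ in the tail group of $(c_i)$. Each $K_n$ fixes almost all $y_i$, so after passing to a subsequence we may assume that $K_{n+1}$ fixes $y_n$. Let $E_n$ be the stabilizer of $y_n$, which is infinite because $y_n$ is a limit. For $R_n$ take any $S_m$ in which $y_n$ and $y_{n+1}$ have different images.

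\medskip
From now on suppose that there are finitely many limits. A \emph{ray} is an infinite monotone sequence of consecutive edges, and its \emph{joints} are the endpoints of these edges. A subinterval with no limit on it is finite. So each basic interval is the union of a finite set and finitely many rays, which we now fix.

Write $y\sim_ny'$ if $[y,y']$ is finite and contains no edge of $S_n$. Almost all joints of a ray $\gamma$ lie in one $\sim_n$-class. Let $P_n(\gamma)$ be the stabilizer of that class. These groups decrease with $n$ and contain the tail group of $\gamma$.

\medskip
\emph{Case 2: for some ray $\gamma$, no $P_n(\gamma)$ is locally finite.} Let $x$ be the limit of $\gamma$, and take the chain $(K_i)$ in its tail group. Put $n_0=1$. Given $n_i$, choose an infinite finitely generated group $E_i$ with $K_{i+1}\leq E_i\leq P_{n_i}(\gamma)$, and a joint $y_i$ in the corresponding $\sim_{n_i}$-class. The intervals $[y_i,gy_i]$, $g\in E_i$, lie in a finite union $\cF_i$ of $C$-orbits of edges, disjoint from $ES_{n_i}$. Each orbit meets $\gamma$ in a finite set, so there is an edge $b_i\in[y_i,x]-\cF_i$. Note that $[y_i,x]$ misses $ES_{n_i}$. Choose $n_{i+1}>n_i$ with $\cF_i\cup\{b_i\}\subseteq ES_{n_{i+1}}$.

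Let $R_i$ be the collapse of $S_{n_{i+1}}$ with edge set $Cb_i$. No $\cF_m$ contains $b_i$, so $E_m$ fixes the image of $y_m$ in $R_i$. This image equals that of $x$ for $m>i$, but not for $m=i$, as required.

\medskip
\emph{Case 3: for some $n$, all the groups $P_n(\gamma)$ are locally finite.} We show that $C$ is accessible, so that this case does not occur. Shorten the rays so that they miss $ES_n$, and from now on use the word ray for these and their translates.

If two rays share a point $y$, as a joint or a limit, then they have the same limit. This is clear unless $y$ is a joint of one of them. In that case the stabilizer of the $\sim_n$-class of $y$ is locally finite and contains both tail groups, so its fixed point is the limit of both rays. We can therefore define an equivariant map $\ell:\Omega\to\Omega$ that sends the joints and the limit of each ray to its limit, and fixes all other points.

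The edges lying in no ray form finitely many orbits, so they are the edges of a collapse $S$ of some $S_m$. Let $v$ be a vertex of $S$, and choose $y\in\Omega$ over $v$ that lies on a translate of a basic interval. For $g\in C_v$, the interval $[y,gy]$ is a finite concatenation of subintervals of translates of basic intervals. Hence it is a finite concatenation of single edges and subintervals of rays. The single edges also lie in rays, because $g$ fixes $v$. So $\ell(y)=\ell(gy)=g\ell(y)$. Thus $C_v$ fixes a vertex in every $S_m$.

It follows that each cut in $\bigcup\cE_m$ contains or misses all but finitely many elements of $C_v$. The same then holds for every cut. If $C_v$ had more than one end, Stallings' theorem would give a refinement of $S$ over finite subgroups in which some $g\in C_v$ is hyperbolic. An edge in the axis of $g$ would give a cut dividing $\langle g\rangle$ into two infinite sets. So every $C_v$ has at most one end, and $C$ is accessible.\qed

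\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

The implication (1)$\Rightarrow$(2) is \cite[Theorem 1.1]{MS}. Suppose that $C$ is inaccessible, and take $K_n,E_n,R_n$ from Theorem \ref{thm:chain}. We build a group generated by two subgroups that must fix vertices in any upgrade, and then show that these vertices would have to be infinitely far apart.

\subsection{The amalgam}

For each $n$, choose a prime $p$ not dividing $|K_{n+1}|$. Let $M_n$ be the quotient of the $E_n$-module $\F_p[E_n/K_n]$ by the submodule generated by the sum of the elements of $K_{n+1}/K_n$. Put $D_n=M_n\rtimes E_n$, and let $g_n\in M_n$ be the image of the coset $K_n$. Since $K_n\neq K_{n+1}$, the group $M_n$ is infinite and $g_n\neq1$. Also $g_n$ centralizes $K_n$, and $D_n=\langle E_n,g_n\rangle$. The product of the elements $g_nkg_n^{-1}k^{-1}$ over $k\in K_{n+1}$ is $g_n^{|K_{n+1}|}$, so
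\begin{equation}\label{eq:gen}
g_n\in\langle K_{n+1},\ g_nK_{n+1}g_n^{-1}\rangle.
\end{equation}

Let $H$ be the fundamental group of the infinite star of groups with center $C$, leaves $D_n$ and edge groups $E_n$. There is a retraction $r:H\to C$ killing every $M_n$. Put
$$q_n=g_0g_1\cdots g_{n-1},\qquad K_n'=q_nK_nq_n^{-1}.$$
Then $K_n'\leq K_{n+1}'$, because $g_n$ centralizes $K_n$. The retraction embeds $L'=\bigcup K_n'$ in $C$.

Let $B$ be the restricted wreath product $(\Z/2)\wr C$, and let $B'$ be a second copy of it. Use $r$ to embed $L'$ in the copy of $C$ in $B'$, and define
$$A=H*_{L'}B',\qquad G=A*_CB.$$
Let $T$ be the Bass--Serre tree of the second amalgam. Let $e=[a,b]$ be its base edge, with $G_a=A$ and $G_b=B$. This splitting is non-trivial. By \eqref{eq:gen} and induction, every $g_n$ lies in $\langle C,L'\rangle$. So $G=\langle B,B'\rangle$ is finitely generated. The map $r$ extends to a retraction $G\to C$ that kills the base groups of both wreath products.

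Each of $B,B',D_n$ has an infinite elementary abelian normal subgroup $M\leq\ker r$. Suppose that one of these groups acts on a tree without inversions, and the edge stabilizers meet $M$ in subgroups of bounded order. A large finite subgroup of $M$ then fixes a unique vertex. This vertex is the unique fixed point of $M$, so it is fixed by the whole group. In particular $B$ is one-ended, by Stallings' theorem. Moreover, in a one-edge splitting of $G$ over a finite subgroup, each of $B,B',D_n$ would fix a vertex. These vertices would coincide, since $E_n$ and $L'$ are infinite. So $G$ is one-ended.

Let $\h=\{g\in G\mid e\subseteq[b,gb]\}$. It contains all the infinite sets $E_ng_n$.

\begin{lemma}\label{lem:separate}
For each $n$, some cut of $\h$ contains $E_ng_n$ and misses $E_{n+1}g_{n+1}$.
\end{lemma}
\begin{proof}
Let $w_m$ be the vertex of $R_n$ fixed by $E_m$. Choose $N>n+1$ such that $w_m=w$ is constant for $m\geq N$. Let $H_N$ be generated by $C_w$ and the $D_m$ with $m\geq N$. Then $H$ is the fundamental group of a finite star with center $C$, leaves $D_0,\dots,D_{N-1},H_N$, and edge groups $E_0,\dots,E_{N-1},C_w$. Since $q_N^{-1}L'q_N\leq H_N$, we obtain a decomposition of $G$ from this star by replacing the center with $B$ and amalgamating the last leaf with $q_N^{-1}B'q_N$.

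Let $\tilde T$ be its Bass--Serre tree, with central vertex $\tilde b$. There is an equivariant map $\tilde T\to T$ sending $\tilde b$ to $b$ and all leaves of the star to $a$. The only preimage of $b$ is $\tilde b$. The edges over $e$ form the $C$-set
$$C/E_0\sqcup\dots\sqcup C/E_{N-1}\sqcup C/C_w,$$
which maps to $VR_n$ by $cE_m\mapsto cw_m$ and $cC_w\mapsto cw$. For $g\in\h$, the first edge of $[\tilde b,g\tilde b]$ lies over $e$. Let $\rho(g)$ be its image in $VR_n$.

If $\rho(g)\neq\rho(gs)$ then $g[\tilde b,s\tilde b]$ contains an edge over $e$. For fixed $s$ this leaves finitely many possibilities for $g^{-1}e$, hence for $Cg$. So Lemma \ref{lem:cut} applies. Finally $\rho(E_mg_m)=\{w_m\}$ for $m<N$, and $w_n\neq w_{n+1}$.
\end{proof}

\subsection{There is no upgrade}

Suppose that $T'$ is a one-ended upgrade of $T$. Its edge stabilizers lie in conjugates of $C$, so they meet $\ker r$ trivially. Hence $B,B',D_n$ fix vertices $\beta,\beta',d_n$ of $T'$, and $g_n$ fixes no edge. We have $G_\beta=B$, because $G_\beta$ fixes a vertex of $T$ and $B$ fixes only $b$. In particular $d_n\neq\beta$. Let $e_n$ be the first edge of $[\beta,d_n]$. The geodesic $[\beta,g_n\beta]$ passes through $d_n$, so it starts with $e_n$ and ends with $g_ne_n$.

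\begin{lemma}\label{lem:distinct}
We have $e_n\neq e_{n+1}$ for all $n$.
\end{lemma}
\begin{proof}
The halfspace $\h_n=\{g\in G\mid e_n\subseteq[\beta,g\beta]\}$ contains $E_ng_n$. We claim that $\h_n\subseteq\h$. Given this, if $e_n=e_{n+1}$ then the cut from Lemma \ref{lem:separate} restricts to a cut of $\h_n$ with both sides infinite, which contradicts one-endedness.

For $g\in B-C$, the group $C\cap gCg^{-1}$ is the stabilizer in $C$ of a non-zero finitely supported function on $C$, so it is finite. Hence every edge of $T$ that is fixed by an infinite subgroup of $A$ is incident to $a$.

The $H$-translates of the segments $[\beta,d_m]$ form a subtree of $T'$. Add the shortest segment from this subtree to $\beta'$, which is fixed by $L'$. The $A$-translates of the result form a subtree $Z$. It contains $A\beta$ and $e_n$, and each of its edges is fixed by an infinite subgroup of $A$. If $Z$ and $gZ$ share an edge, then the stabilizer of that edge fixes an edge of $T$, which must be incident to both $a$ and $ga$. So $g\in A$.

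Now let $g\notin\h$, so that $[b,gb]$ avoids $a$. Identify the orbits $Gb$ and $G\beta$. For each vertex $g'a$ of $[b,gb]$, its two neighbors correspond to vertices of $g'Z$. So $[\beta,g\beta]$ is covered by subtrees $g'Z$ with $g'\notin A$, and it does not contain $e_n$. This proves the claim.
\end{proof}

The segment $[q_n\beta,q_{n+1}\beta]$ starts with $q_ne_n$ and ends with $q_{n+1}e_n$. By Lemma \ref{lem:distinct}, these segments concatenate to a geodesic ray. So $q_n\beta\in[\beta',q_{n+1}\beta]$ for large $n$. The group $K_{n+1}'$ fixes $\beta'$ and $q_{n+1}\beta$, so it fixes $q_n\beta$. This means that $g_nK_{n+1}g_n^{-1}\leq B$. By \eqref{eq:gen} we get $g_n\in A\cap B=C$, although $g_n$ is a non-trivial element of $\ker r$. This contradiction proves Theorem \ref{thm:converse}.\qed

\section{A finitely presented example}\label{sec:example}

Let $D=\mathrm{SL}_2(\F_{27})$, fix $\mu\in\F_{27}-\F_3$, and put
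$$z=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
z'=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\quad
x'=\begin{pmatrix}1&\mu^2\\0&1\end{pmatrix},\quad
h=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
x=\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.$$
Then $x=hz'h^{-1}$ and $F=\langle z,z',x'\rangle\cong(\Z/3)^3$. By Dickson's theorem \cite[Theorem 2.8.4]{Gor}, if $q\neq9$ is odd and $\nu$ generates the field $\F_q$, then $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\nu&1\end{smallmatrix}\right)$ generate $\mathrm{SL}_2(\F_q)$ (with $\nu\neq0$). So $D=\langle x,z\rangle$. We prove Theorem \ref{thm:example} for the finitely presented group
\begin{equation}\label{eq:G}
G=\big\langle\, D,\,t\ \big|\ tzt^{-1}=z',\quad [z,txt^{-1}]=1,\quad (t^2ht)\,x\,(t^2ht)^{-1}=x'\,\big\rangle.
\end{equation}

\begin{lemma}\label{lem:hnn}
There is a finitely generated group $C$ with an injective endomorphism $\phi$ such that
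\begin{equation}\label{eq:C}
C=D*_F\big(\langle z\rangle\times\phi(C)\big),
\end{equation}
and $G$ is the ascending HNN extension $\langle C,t\mid tct^{-1}=\phi(c),\ c\in C\rangle$.
\end{lemma}
\begin{proof}
By a \emph{marked group} we mean a group $K$ with a generating tuple $(x_K,y_K,w_K,z_K)$ of elements of order three, such that $\langle w_K,z_K\rangle\cong(\Z/3)^2$. Given $K$, define
$$\Phi(K)=D*_F(\langle z\rangle\times K),$$
where $z,z',x'\in F$ are identified with $z,z_K,w_K$. Mark $\Phi(K)$ by
$$(x,\ hx_Kh^{-1},\ y_K,\ z).$$
This tuple generates, because $\langle x,z\rangle=D$ contains $h$, $z_K$ and $w_K$. Its last two entries generate $(\Z/3)^2$.

The construction $\Phi$ is functorial for marking-preserving homomorphisms and commutes with direct limits. The marked group $K_0=\Z/3*\Z/3*(\Z/3)^2$ maps onto every marked group, so we get a sequence
$$K_0\to\Phi(K_0)\to\Phi^2(K_0)\to\cdots.$$
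Its direct limit is a marked group $C$ with $C\cong\Phi(C)$. This gives \eqref{eq:C}, where $\phi$ is the inclusion of $C$ in $\Phi(C)$. The marking $(x,y,w,z)$ of $C$ satisfies
$$y=h\phi(x)h^{-1},\qquad w=\phi(y),\qquad\phi(w)=x',\qquad\phi(z)=z'.$$
So the HNN extension is generated by $D$ and $t$, and satisfies the relations in \eqref{eq:G}. This gives a homomorphism from $G$ onto it.

To construct the inverse, define $y=htxt^{-1}h^{-1}$ and $w=tyt^{-1}$ in $G$. Conjugation by $t$ sends $(x,y,w,z)$ to $(txt^{-1},w,x',z')$. Since $[x',z']=1$ we have $[w,z]=1$, so $z$ commutes with all four entries of the second tuple. There is a homomorphism $K_0\to G$ sending the marking to $(x,y,w,z)$. Given such a homomorphism $\theta:K\to G$, we get another one $\Phi(K)\to G$ by using the natural map on $D$ and $t\theta(\cdot)t^{-1}$ on $K$. In the limit we obtain $\theta:C\to G$ with $\theta\phi=t\theta(\cdot)t^{-1}$. This extends to the required inverse.
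\end{proof}

\begin{lemma}\label{lem:levels}
For each $k\geq0$ there is a splitting of $C$ over finite subgroups in which $\phi^{k+1}(C)$ fixes a vertex and $\phi^k(C)$ does not.
\end{lemma}
\begin{proof}
Put $Z_k=\langle z,\phi(z),\dots,\phi^{k-1}(z)\rangle\cong(\Z/3)^k$ and $C_k=Z_k\times\phi^k(C)$, so that $C_0=C$. By \eqref{eq:C},
$$C_k=\big(Z_k\times\phi^k(D)\big)*_{Z_k\times\phi^k(F)}C_{k+1},$$
and $\phi^k(C)$ has no fixed point in this splitting. Use these splittings of $C_0,\dots,C_k$ as successive refinements.
\end{proof}

The element $h$ in the last relation of \eqref{eq:G} serves to exclude all other kinds of splitting.

\begin{lemma}\label{lem:end}
In every non-trivial splitting $G\acts T$, the element $t$ is hyperbolic and $G$ fixes its repelling end.
\end{lemma}
\begin{proof}
Let $v$ be a vertex fixed by the finite group $D$. Then $tv\neq v$. Let $e$ be the first edge of $[v,t^{-1}v]$. We claim that $D$ fixes $e$. The element $z=t^{-1}z't$ fixes $v$ and $t^{-1}v$, so it suffices to show that $x$ fixes $e$.

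The element $x=(ht)z(ht)^{-1}$ fixes $[v,htv]$, so we are done if this segment starts with $e$. Suppose that it does not. The segment $[v,t^{-2}v]$ is degenerate or starts with $e$, so $v\in[htv,t^{-2}v]$. The element $(ht)x(ht)^{-1}=t^{-2}x't^2$ fixes both $htv$ and $t^{-2}v$, so it fixes $v$. Hence $x$ fixes $(ht)^{-1}v=t^{-1}v$, which proves the claim.

Now move $v$ across $e$ and repeat. If $t$ were elliptic we would reach a vertex fixed by $t$ and $D$, hence by $G$. So $t$ is hyperbolic, and we trace out a ray to its repelling end. This end is fixed by $D$ and by $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:hnn}, $G$ splits non-trivially over the infinite finitely generated group $C$. Write $G=N\rtimes\langle t\rangle$, where $N=\bigcup_n t^{-n}Ct^n$ is the normal closure of $D$.

Let $G\acts T$ be any non-trivial minimal splitting, and let $\xi$ be the end given by Lemma \ref{lem:end}. The Busemann homomorphism at $\xi$ kills $D$ but not $t$, so its kernel is $N$. Thus $N$ is the set of elliptic elements, and each of them fixes a ray to $\xi$. By minimality, every edge is a translate of an edge $e$ in the axis of $t$. Let $v$ be the endpoint of $e$ farther from $\xi$, and put $E=G_e=G_v\leq N$. Since $C$ is finitely generated, it fixes $t^{-k}v$ for some $k\geq0$, so $\phi^k(C)\leq E$. In particular $E$ is infinite, and $G$ is one-ended by Stallings' theorem.

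Now suppose that the edge stabilizers are finitely generated. After translating $e$ by a power of $t$ and increasing $k$, we have
$$\phi^k(C)\leq E\leq C.$$
The halfspace associated to $e$ on the side away from $\xi$ is
$$\h=\{g\in G\mid v\in[gv,\xi)\}=\bigsqcup_{n\geq0}Et^n.$$
Let $C\acts S$ be given by Lemma \ref{lem:levels}, and let $u$ be the vertex fixed by $\phi^{k+1}(C)$. Define an $E$-equivariant map $\rho:\h\to VS$ by $\rho(ct^n)=cu$.

Let $s\in G$ and $n\geq k+1+d(v,sv)$. Then $t^{n-k-1}s\in\h$, say $t^{n-k-1}s=c't^m$ with $c'\in E$ and $m\geq0$. For $c\in E$ we get
$$ct^ns=c\,\phi^{k+1}(c')\,t^{m+k+1},\qquad\text{so}\qquad\rho(ct^ns)=cu=\rho(ct^n).$$
Hence Lemma \ref{lem:cut} applies, with $E$ in place of $C$, and any two fibers of $\rho$ are separated by a cut of $\h$. Each non-empty fiber is infinite. There are infinitely many of them, because $E$ has no fixed point in $S$. Therefore $\h$ has infinitely many ends.
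\end{proof}

\end{document}
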